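\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\odap}{\mathord{<}\omega}
\newcommand{\eqd}{=_{\mathcal{D}}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title[Relative exchangeability by conditioning]{A short proof of the representation theorem for relative exchangeability with equivalence relations}
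\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crane and Towsner's representation of random structures that are exchangeable relative to a Fra\"iss\'e class with definable equivalence relations. The proof applies the Aldous--Hoover theorem once and then conditions the resulting uniform variables one at a time. It treats all the equivalence relations together, uses no earlier theorem on relative exchangeability, and needs only part of the strong orderliness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The Aldous--Hoover theorem \cite{Aldous,Hoover} expresses an exchangeable array in terms of independent uniform variables, one for each finite set of indices. Ackerman \cite{Ackerman} and Crane and Towsner \cite{CT1} extended it to random structures that are invariant only under the automorphisms of a reference structure, provided the reference structure has disjoint amalgamation in every dimension. This proviso excludes equivalence relations, and with them the hierarchically exchangeable arrays of Austin and Panchenko \cite{AP}. In \cite{CT2}, Crane and Towsner found a common generalization in which the uniform variables are indexed by antichains of equivalence classes. Here we prove that theorem directly from Aldous--Hoover.

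Some notation comes first. Throughout, $\Lang$ is a finite relational signature and $\Lang'$ is a finite or countable one. We write $|\fS|$ for the universe of a structure $\fS$, and $\fS|_s$ for its restriction to $s$, which carries the same information as the quantifier-free type of $s$. We put $[n]=\{1,\ldots,n\}$ and $[\infty]=\N$. The only representation theorem we quote is the following; see \cite[Theorem 7.22]{Kallenberg}.

\begin{theorem}[Aldous--Hoover]\label{thm:AH}
Let $(Z_{\vec\imath})$ be a random array with values in a standard Borel space, indexed by the finite sequences of distinct elements of $\N$. Suppose that $(Z_{\pi\vec\imath})\eqd(Z_{\vec\imath})$ for every permutation $\pi$ of $\N$. Then there are a Borel function $g$ and, on an extension of the probability space, i.i.d.\ Uniform$[0,1]$ variables $\zeta_u$ indexed by the finite sets $u\subseteq\N$, such that almost surely
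\begin{equation}\label{eq:AH}
Z_{(i_1,\ldots,i_m)}=g\bigl((\zeta_{\{i_j\,:\,j\in J\}})_{J\subseteq[m]}\bigr)\quad\text{for all }(i_1,\ldots,i_m).
\end{equation}
\end{theorem}

The proof in \cite{CT2} removes the equivalence relations one by one. Each removal changes the signature and the Fra\"iss\'e class, and the hypotheses must be verified for the new class. At the end the representation theorem of \cite{CT1} is invoked, and its conclusion is carried back through every stage. We keep the original class instead. We build one exchangeable array whose indices serve as names for both points and equivalence classes, and which contains a randomly chosen reference structure. Conditioning on the value of that structure recovers the given process. A Cauchy--Schwarz argument shows that the conditioning can be done locally, and this gives the representation.

Several ingredients come from earlier work. Randomizing the reference structure by successive amalgamation, so that Aldous--Hoover applies, is the strategy of \cite{Ackerman,CT1}. Treating classes as indices, and merging the variables of all sets with the same minimal elements, are ideas from \cite{CT2}. The Cauchy--Schwarz argument is the usual one from hypergraph quasirandomness \cite{CG,Gowers}; its connection with lower-order variables in exchangeable representations is studied in \cite{CR,CoT}. A separate probabilistic proof for arrays indexed by a directed acyclic graph, where the reference structure consists only of equivalence relations, is due to Jung, Lee, Staton and Yang \cite{JLSY}; see also \cite{Jung}.

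The result is stated as Theorem \ref{thm:main}. A few definitions in \cite{CT2} have to be made precise. Remark \ref{rem:reading} says how we read them, and Example \ref{ex:twograph} shows that one clause left implicit there cannot be omitted.

\section{Setting and Examples}

\subsection{Fra\"iss\'e Classes}

Fix a Fra\"iss\'e class $\K$ of $\Lang$-structures with limit $\fM$. Since $\fM$ is ultrahomogeneous and $\Lang$ is finite, definable relations on $\fM$ are quantifier-free definable, and so make sense in every member of $\K$. The \emph{type} of a tuple is its quantifier-free type.

\begin{definition}
A family $\fX=\{\fX(\fS)\}_{\fS\in\K}$, where $\fX(\fS)$ is a random $\Lang'$-structure on $|\fS|$, is \emph{$\K$-exchangeable} if the pullback of $\fX(\fS')$ along any embedding $\fS\to\fS'$ has the law of $\fX(\fS)$.
\end{definition}

As in \cite[Section 2]{CT1}, \emph{$2$-DAP} is the usual disjoint (or strong) amalgamation property. By amalgamating several copies of a point over a finite set, it gives:
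\begin{itemize}
\item[(D)] a point outside a finite set $C\subseteq|\fM|$ has infinite orbit under the automorphisms of $\fM$ that fix $C$ pointwise.
\end{itemize}
An \emph{amalgamation plan of size $n$} consists of structures $\fS_i\in\K$ on $[n]\setminus\{i\}$, $i\in[n]$, that agree on their overlaps. An \emph{amalgam} is a member of $\K$ on $[n]$ that restricts to every $\fS_i$.

\subsection{Labelings and Blurs}\label{sec:blurs}

For $r\in[d]$, let $\sim_r$ be a definable equivalence relation on a definable set $V_r$ of $k_r$-tuples. It comes with a coarser definable equivalence relation $\sim_r^*$ on $V_r$, each class of which contains the same number $\#(\sim_r)\in\N\cup\{\infty\}$ of $\sim_r$-classes in $\fM$. We call $\sim_r$ \emph{bounded} if this number is finite and \emph{unbounded} otherwise. Unbounded relations are required to have $k_r=1$. We identify a point $x$ with the constant tuple $(x,\ldots,x)$, so that $x\in V_r$ and $x\sim_ry$ make sense for every $r$.

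\begin{definition}
A \emph{$\sim_r$-labeling} of a structure is a map $\eta_r$ from its tuples in $V_r$ to $[\#(\sim_r)]$ such that, whenever $\vec x\sim_r^*\vec y$,
\[\eta_r(\vec x)=\eta_r(\vec y)\quad\Longleftrightarrow\quad\vec x\sim_r\vec y.\]
A \emph{full labeling} consists of a $\sim_r$-labeling for every $r$. A \emph{bounded labeling} consists of one for every bounded $\sim_r$.
\end{definition}

\begin{definition}
For finite $s\subseteq|\fM|$, let $E(s)$ consist of the singletons $\{x\}$, $x\in s$, and the classes $[x]_r$ in $\fM$ of points $x\in s\cap V_r$ under the unbounded $\sim_r$. A \emph{blur} of $s$ is an antichain, possibly empty, in $(E(s),\subseteq)$. The set of blurs is $B(s)$.
\end{definition}

By ultrahomogeneity $E(s)$ and $B(s)$ are determined by $\fM|_s$ up to canonical isomorphism, so we use them for subsets of any member of $\K$. Every class in $E(s)$ contains a point of $s$, and this has two consequences:
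\begin{itemize}
\item[(E1)] if $E(s')\subseteq E(s)$, then $s'\subseteq s$;
\item[(E2)] if $e\in E(s)$, $e'\in E(s')$ and $e\subseteq e'$, then $e'\in E(s)$.
\end{itemize}

\begin{example}
If $\K$ is the class of sets with two unrelated equivalence relations, a point $x$ has five blurs: $\emptyset$, $\{[x]_1\}$, $\{[x]_2\}$, $\{[x]_1,[x]_2\}$ and $\{\{x\}\}$. If $\sim_2$ is required to refine $\sim_1$, the fourth of these disappears.
\end{example}

\subsection{Full Representation}

\begin{definition}
For $\fS\in\K$, take independent Uniform$[0,1]$ variables $\xi_\tau$, $\tau\in B(|\fS|)$, and an independent uniformly random bounded labeling $\eta$ of $\fS$. Borel functions $\{f_n\}$ \emph{generate} the process $\fX^{\{f_n\}}$ if they commute with isomorphisms of their arguments and, almost surely,
\begin{equation}\label{eq:rep}
\fX^{\{f_n\}}(\fS)|_s=f_{|s|}\bigl(\fS|_s,(\xi_\tau)_{\tau\in B(s)},\eta\rest s\bigr)\quad\text{for all }s\subseteq|\fS|.
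\end{equation}
They are \emph{eq-symmetric} if the conditional law of $\fX^{\{f_n\}}(\fS)$ given $\eta$ does not depend on $\eta$.
\end{definition}

In \cite{CT2} the functions may also consult random orderings, and a set that is a class of two different relations is listed twice in $E(s)$. A representation of the form \eqref{eq:rep} is in particular one of that form: ignore the orderings, and use only the first listing of each class.

The following is \cite[Theorem 2.10]{CT2}. Its hypotheses are spelled out in Section \ref{sec:sequences}.

\begin{theorem}\label{thm:main}
Suppose that the Fra\"iss\'e class $\K$ has $2$-DAP and has $\odap$-DAP up to $\sim_1,\ldots,\sim_d$, where this sequence is strongly orderly, or just weakly orderly. Then every $\K$-exchangeable $\fX$ satisfies $\fX\eqd\fX^{\{f_n\}}$ for some eq-symmetric $\{f_n\}$.
\end{theorem}

Applying the theorem to the laws of finite restrictions gives \cite[Corollary 2.11]{CT2}.

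\begin{cor}
Under the same hypotheses, a random $\Lang'$-structure on $|\fM|$ whose law is invariant under the automorphisms of $\fM$ has an eq-symmetric representation \eqref{eq:rep}, with $\fM$ in place of $\fS$ and $s$ ranging over finite sets.
\end{cor}

\section{Sequences of Equivalence Relations}\label{sec:sequences}

\subsection{Weakly Orderly Sequences}

A relation between tuples $\vec x$ and $\vec y$ is \emph{explicit in $\sim_1,\ldots,\sim_{r-1}$} if it is a Boolean combination of formulas in $\vec x$ alone, formulas in $\vec y$ alone, equalities $x_i=y_j$, and statements $\vec x\,'\sim_q\vec y\,'$ with $q<r$. Here $\vec x\,'$ and $\vec y\,'$ are formed from entries of $\vec x$ and of $\vec y$ respectively.

For points, write $x\approx_ry$ if $x$ and $y$ have the same type and $x\sim_qy$ for every $q<r$ with $x\in V_q$.

\begin{definition}
A sequence as in Section \ref{sec:blurs} is \emph{weakly orderly} if, for every $r$:
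\begin{itemize}
\item[(W1)] $\sim_r^*$ is explicit in $\sim_1,\ldots,\sim_{r-1}$;
\item[(W2)] for each point $x\in V_r$ of $\fM$, every $\sim_r$-class inside the $\sim_r^*$-class of $x$ contains a point $y\approx_rx$.
\end{itemize}
\end{definition}

\emph{Strong orderliness} \cite[Definition 3.7]{CT2} includes the assumptions of Section \ref{sec:blurs} and (W1). It also includes \emph{orthogonality}: if an equivalence relation is explicit in $\sim_1,\ldots,\sim_{r-1}$ and refines $\sim_r^*$, then each of its classes meets each $\sim_r$-class in the same $\sim_r^*$-class. Applying this to the relation
\begin{equation}\label{eq:instance}
\vec x\sim_r^*\vec y,\qquad \vec x\text{ and }\vec y\text{ have the same type},\qquad x_1\approx_ry_1
\end{equation}
gives (W2). Thus strongly orderly sequences are weakly orderly. We do not need the two remaining requirements of strong orderliness, which concern free containment and tuples with the same range.

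\subsection{Amalgamation up to Equivalence Relations}

\begin{definition}\label{def:upto}
A \emph{coherent labeling} of an amalgamation plan gives each $\fS_i$ a full labeling so that these agree on overlaps and so that, for unbounded $\sim_r$, distinct $\sim_r$-classes of $\fS_i$ have distinct labels. The class $\K$ has \emph{$\odap$-DAP up to $\sim_1,\ldots,\sim_d$} if every coherently labeled plan of size at least $3$ has an amalgam, with a bounded labeling that extends the given ones.
\end{definition}

\begin{remark}\label{rem:reading}
There are three places where the wording of \cite{CT2} needs interpretation.
\begin{enumerate}
\item Orthogonality, if demanded of equality itself, forces $\#(\sim_r)=1$ for all $r$, so some restriction on it is intended. We use only the instance \eqref{eq:instance}, which is of the kind used in \cite[Section 4.2]{CT2}. Our proof covers the unrestricted reading as well.
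\item Labelings are described there as injective on classes. For a bounded relation this must mean injective within each $\sim_r^*$-class, since otherwise $\fM$ has no labeling once there are two such classes.
\item Definition 3.9 of \cite{CT2} does not say that the bounded labels extend to the amalgam, although the proofs of Theorem 3.10 and Lemma 4.5 there use this. The clause is automatic if every bounded relation has $k_r=1$ or $\#(\sim_r)=1$. In general it is needed, by the next example, which plays no role in the proof.
\end{enumerate}
\end{remark}

\begin{example}\label{ex:twograph}
Color each triple of distinct vertices of a graph by the parity of the number of edges it spans, and let $\vec x\sim\vec y$ mean that two triples have the same color. Let $\K$ be the class of structures, with this one $6$-ary relation, that arise from finite graphs. The colorings that occur are the \emph{two-graphs}: those in which each $4$-set contains an even number of triples of each color. Two graphs induce the same structure exactly when they differ by a cut or the complement of a cut. It follows that $\K$ has $2$-DAP, and that a uniformly random graph $\fX(\fS)$ inducing $\fS$ defines a $\K$-exchangeable process. With $\sim^*$ trivial and $\#(\sim)=2$, the relation $\sim$ is strongly orderly, provided orthogonality is not demanded of relations that use equalities $x_i=y_j$.

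Every coherently labeled plan has an amalgam. For size at most $4$ this holds because a set of at most three points carries only one structure. For larger sizes the labels themselves form a two-graph. Yet $\fX$ has no representation. Each edge would be computed from a two-point set, on which neither $\fS$ nor $\eta$ gives any information, so the law of $\fX(\fS)$ would depend only on the set $|\fS|$. This is impossible because $\fX(\fS)$ determines $\fS$.
\end{example}

\section{An Exchangeable Array}

From now on $\K$, the relations $\sim_r$ and $\fX$ are as in Theorem \ref{thm:main}.

\subsection{Addresses}

An address lists the type and labels that a point might have, together with a name for the point itself.

\begin{definition}
An \emph{address} consists of a type $p$ of points of $\fM$, a label $\ell_r\in[\#(\sim_r)]$ for each $r$ such that points of type $p$ lie in $V_r$, and a number $\ell_0\in\N$. If $\sim_r$ is unbounded and points of type $p$ are alone in their $\sim_r$-classes, we require $\ell_r=\ell_0$. The \emph{names} in the address are $\ell_0$ and the $\ell_r$ with $\sim_r$ unbounded.

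An \emph{admissible structure} on a finite set $F$ of addresses is a member of $\K$ with universe $F$, together with a full labeling, in which every address has the type and labels that it lists.
\end{definition}

For finite $u\subseteq\N$, the set $P_u$ of addresses with all names in $u$ is finite. A finite set of addresses carries only finitely many admissible structures. Permutations of $\N$ act on addresses by changing names, and they carry admissible structures to admissible structures.

\begin{lemma}\label{lem:exists}
Every finite set $F$ of addresses carries an admissible structure.
\end{lemma}

\begin{proof}
Fix a full labeling of $\fM$ in which each $\eta_r$ takes every value in $[\#(\sim_r)]$ on every $\sim_r^*$-class. It suffices to find distinct points of $\fM$ with the types and labels listed by the members of $F$.

Given an address, start from any point $x$ of its type. For $r=1,\ldots,d$ in turn, if $x\in V_r$, use (W2) to replace $x$ by a point $y\approx_rx$ with label $\ell_r$. This preserves the type and the earlier labels, so the final point $x$ has the type and labels required.

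Two addresses can receive the same point $x$ only if they differ in $\ell_0$ alone. In that case $x$ is not alone in any of its unbounded classes, and we show that infinitely many points share its type and labels. For each $r$ with $x\in V_r$ and $\#(\sim_r)>1$, choose a point $y_r\neq x$ with $y_r\sim_rx$ if $\sim_r$ is unbounded, and with $y_r\sim_r^*x$ if it is bounded; the latter exists by (W2). By (D), the orbit of $x$ over these points is infinite. For each such $r$ it meets only finitely many $\sim_r$-classes, so infinitely many of its points are equivalent to one another under all these $\sim_r$. An automorphism taking one of them to $x$ takes all of them to points with the type and labels of $x$.
\end{proof}

\begin{lemma}\label{lem:extend}
Admissible structures on the proper subsets of a nonempty finite set $F$ of addresses, if compatible under restriction, have a common admissible extension to $F$.
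\end{lemma}

\begin{proof}
If $|F|\leq2$, each proper subset carries only one admissible structure, and Lemma \ref{lem:exists} applies. Let $|F|\geq3$.

For distinct addresses $a$ and $b$, the truth of $a\sim_rb$ is the same in all admissible structures containing them. This follows by induction on $r$: by (W1), the types and the earlier relations decide whether $a\sim_r^*b$, and the labels then decide whether $a\sim_rb$.

Take any admissible structure on $F$, and number its $\sim_r$-classes for each unbounded $\sim_r$. By the previous paragraph these numbers, together with the given bounded labels, form a coherent labeling of the given amalgamation plan. Definition \ref{def:upto} provides an amalgam to which the bounded labels extend. The original unbounded labels are also labelings of this amalgam, because the condition on them involves two points at a time, and any two points form a proper subset of $F$.
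\end{proof}

\subsection{A Random Reference Structure}

Choose an admissible structure $\fW_F$ on every finite set $F$ of addresses, by recursion on $|F|$. Once the structures on the proper subsets have been chosen, use fresh randomness to pick $\fW_F$ uniformly among their common extensions. Lemma \ref{lem:extend} makes this possible.

Given $\fW=(\fW_F)$, let $\fY$ be a random $\Lang'$-structure on the set of all addresses such that each $\fY|_F$ has the law of $\fX(\fW_F)$, the labels being ignored. These laws are consistent because $\fX$ is $\K$-exchangeable, so $\fY$ exists by Kolmogorov's extension theorem. For the same reason, and because the amalgams are chosen uniformly, the law of $(\fW,\fY)$ is invariant under permutations of $\N$.

Let $Z_{(i_1,\ldots,i_m)}$ be the restriction of $(\fW,\fY)$ to $P_{\{i_1,\ldots,i_m\}}$, with each name $i_j$ changed to $j$. Theorem \ref{thm:AH} applies to this array; fix $g$ and $(\zeta_u)$ as in \eqref{eq:AH}. After a change on a null set, $g$ always maps $2^m$ arguments to a pair consisting of an admissible structure and an $\Lang'$-structure on $P_{[m]}$.

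We have no control over how $g$ encodes $\fW$. The next lemma shows that, whatever the encoding, the lower-order variables cannot predict which amalgam is chosen.

\begin{lemma}\label{lem:key}
Let $\fA$ be an admissible structure on a nonempty finite set $F$ of addresses, and let $t$ be the set of names occurring in $F$. Let $1/q$ be the number of admissible structures on $F$ that agree with $\fA$ on all proper subsets. Then
\[h=\one[\fW_F=\fA]-q\prod_{F'\subsetneq F}\one[\fW_{F'}=\fA|_{F'}]\]
satisfies $\E[h\mid(\zeta_u)_{u\subsetneq t}]=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:AH}, $h$ is a function of $(\zeta_u)_{u\subseteq t}$. Give the names $i\in t$ distinct twins $i'\notin t$. For $J\subseteq t$, let $\pi_J$ be the permutation that swaps each $i\in J$ with its twin. It acts on functions of $\zeta$ by substituting $\zeta_{\pi_Ju}$ for $\zeta_u$. By \eqref{eq:AH} again, $\pi_Jh$ is almost surely the variable defined like $h$ from $\pi_JF$ and $\pi_J\fA$.

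For $J\neq\emptyset$, the set $\pi_JF$ has the same size as $F$ and differs from it. Hence $\pi_Jh$ is determined by the structures $\fW_{F'}$ with $F'\not\supseteq F$. None of these uses the fresh randomness at $F$, so $h$ has conditional mean zero given all of them. Therefore
\begin{equation}\label{eq:box}
\E\prod_{J\subseteq t}\pi_Jh=0.
\end{equation}

For each $i\in t$, let $\phi_i$ be a function of $(\zeta_u)_{u\subseteq t\setminus\{i\}}$ with $|\phi_i|\leq1$. For $I\subseteq t$, put
\[\Phi_I=\prod_{J\subseteq I}\pi_J\Bigl(h\prod_{i\in t\setminus I}\phi_i\Bigr).\]
Given $i\in t\setminus I$, write $\Phi_I=GH$, where $G=\prod_{J\subseteq I}\pi_J\phi_i$ and $H$ is the product of the remaining factors. Let $\mathcal G$ be the $\sigma$-field generated by the $\zeta_u$ with $i,i'\notin u$. Then $G$ is $\mathcal G$-measurable and $|G|\leq1$. Since $H$ involves no $\zeta_u$ with $i'\in u$, the variables $H$ and $\pi_{\{i\}}H$ are conditionally i.i.d.\ given $\mathcal G$. Their product is $\Phi_{I\cup\{i\}}$, so Cauchy--Schwarz gives
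\[(\E\Phi_I)^2\leq\E\bigl[\E[H\mid\mathcal G]^2\bigr]=\E\Phi_{I\cup\{i\}}.\]
Since $\E\Phi_t=0$ by \eqref{eq:box}, it follows that $\E\Phi_\emptyset=\E[h\prod_{i\in t}\phi_i]=0$. The products $\prod_i\phi_i$ span a dense subspace of the square-integrable functions of $(\zeta_u)_{u\subsetneq t}$, which proves the lemma.
\end{proof}

\section{Representations by Conditioning}

\subsection{Local Conditioning}\label{sec:local}

In this subsection we fix $\fS\in\K$ with universe $S$, a bounded labeling $\eta$ of $\fS$, and a linear order $\prec$ on $E(S)$. The \emph{local data} at $s\subseteq S$ are $\fS|_s$, $\eta\rest s$ and the restriction of $\prec$ to $E(s)$.

Given $s$, number the members of $E(s)$ as $1,\ldots,m$ in the order $\prec$. Assign to $x\in s$ the address consisting of its type, its bounded labels $\eta_r(x)$, the numbers of its unbounded classes $[x]_r$, and the number of $\{x\}$ as $\ell_0$. Distinct points get distinct addresses. In this way $\fS|_s$, with its labels, becomes an admissible structure on a subset of $P_{[m]}$ in which every name in $[m]$ occurs.

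A family $z=(z_u)_{u\subseteq E(s)}$ in $[0,1]$ is now indexed by the subsets of $[m]$, so $g(z)$ is a pair of structures on $P_{[m]}$. Let $\chi_s(z)$ be $1$ if the first of them restricts to the admissible structure just described, and $0$ otherwise. Let $y_s(z)$ be the pullback of the second to $s$. The Borel functions $\chi_s$ and $y_s$ depend only on the local data at $s$. We also apply them to larger families, ignoring the extra coordinates.

Next use the numbering of $E(S)$ to identify $E(S)$ with a subset of $\N$, and $\fS$ with an admissible structure on a set of addresses. Applying \eqref{eq:AH} to the increasing enumeration of each $E(s)$ gives, almost surely,
\begin{equation}\label{eq:meaning}
\chi_s(\zeta)=\one[\fW_s=\fS|_s]\qquad\text{and}\qquad y_s(\zeta)=\fY|_s.
\end{equation}
The names occurring in $s$ are exactly the members of $E(s)$, and $E(s')\subsetneq E(s)$ for $s'\subsetneq s$ by (E1). So Lemma \ref{lem:key} provides, for each nonempty $s$, a constant $q_s>0$ with
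\begin{equation}\label{eq:section}
\int_0^1\chi_s(z)\,dz_{E(s)}=q_s\prod_{\emptyset\neq s'\subsetneq s}\chi_{s'}(z)\quad\text{for almost every }(z_u)_{u\subsetneq E(s)}.
\end{equation}

Let $(U_u)_{u\subseteq E(S)}$ be i.i.d.\ Uniform$[0,1]$, and define $\theta=(\theta_u)_{u\subseteq E(S)}$ by recursion on $|u|$. If $u=E(s)$ for a nonempty $s$, which is then unique by (E1), let $\theta_u$ be the $U_u$-quantile of the uniform distribution on
\[\Gamma_u=\bigl\{w\in[0,1]:\chi_s\bigl((\theta_v)_{v\subsetneq u},w\bigr)=1\bigr\}.\]
If there is no such $s$, or if $\Gamma_u$ is null, put $\theta_u=U_u$. By Fubini's theorem these are Borel operations.

\begin{lemma}\label{lem:local}
Each $y_s(\theta)$ is a Borel function of $(U_u)_{u\subseteq E(s)}$ and the local data at $s$, and this function commutes with isomorphisms. Moreover, $y_S(\theta)\eqd\fX(\fS)$, and almost surely $y_S(\theta)|_s=y_s(\theta)$ for all $s\subseteq S$.
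\end{lemma}

\begin{proof}
Computing $\theta_u$ for $u\subseteq E(s)$ involves only the $U_v$ with $v\subseteq u$ and the functions $\chi_{s'}$ with $E(s')\subseteq u$. By (E1) every such $s'$ lies in $s$. The construction makes no other choices, so the first statement follows.

For the second, list the subsets of $E(S)$ in order of size. We claim that at each stage the variables $\theta_u$ listed so far have joint density $\prod_s\chi_s/q_s$, the product being over the nonempty $s$ for which $E(s)$ has been listed. An index not of the form $E(s)$ with $s\neq\emptyset$ just adds an independent uniform variable. When $u=E(s)$ is reached, every $\chi_{s'}$ with $\emptyset\neq s'\subsetneq s$ is already a factor of the density, so $\chi_{s'}(\theta)=1$ almost surely. By \eqref{eq:section} and absolute continuity, $\Gamma_u$ almost surely has measure $q_s$. Thus the conditional density of $\theta_u$ is $\chi_s/q_s$, which proves the claim.

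By \eqref{eq:meaning}, the final density is a constant multiple of the indicator of the event $\fW_S=\fS$. Hence $\theta$ has the law of $(\zeta_u)_{u\subseteq E(S)}$ conditioned on that event. Under this conditioning we still have $y_s(\zeta)=\fY|_s$ for all $s$, and $\fY|_S$ has the law of $\fX(\fS)$ by the definition of $\fY$.
\end{proof}

\subsection{Main Theorem}

It remains to obtain the order $\prec$ and the variables $U_u$ from variables indexed by blurs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\fS\in\K$ have universe $S$. By a fixed splitting of binary digits, turn each $\xi_\tau$ into i.i.d.\ uniform variables $\xi_\tau^0,\xi_\tau^1,\ldots$. Order $E(S)$ by declaring $e\prec e'$ when $\xi^0_{\{e\}}<\xi^0_{\{e'\}}$.

Given $u\subseteq E(S)$, let $\tau$ be the set of its minimal members under inclusion, which is a blur. Let $e_1\prec\cdots\prec e_k$ list the members of $E(S)$ that contain some member of $\tau$. Then $u\subseteq\{e_1,\ldots,e_k\}$, and we put
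\[U_u=\xi_\tau^{\,j},\qquad\text{where }j=1+\sum_{i\,:\,e_i\in u}2^i.\]
Distinct sets $u$ give distinct pairs $(\tau,j)$, and $j\neq0$. So, given $\prec$ and $\eta$, the $U_u$ are i.i.d.\ uniform. If $u\subseteq E(s)$, then $\tau\in B(s)$, and all the $e_i$ lie in $E(s)$ by (E2). Thus both $(U_u)_{u\subseteq E(s)}$ and the restriction of $\prec$ to $E(s)$ are computed from $\fS|_s$ and $(\xi_\tau)_{\tau\in B(s)}$.

Construct $\theta$ as in Section \ref{sec:local}. By the first part of Lemma \ref{lem:local},
\[f_{|s|}\bigl(\fS|_s,(\xi_\tau)_{\tau\in B(s)},\eta\rest s\bigr)=y_s(\theta)\]
defines Borel functions that commute with isomorphisms. (On the null set where $\prec$ has a tie in $E(s)$, let $f_{|s|}$ return the structure with empty relations.) By the second part they generate a process, and for every value of $\prec$ and $\eta$ the conditional law of $\fX^{\{f_n\}}(\fS)$ is the law of $\fX(\fS)$. Averaging over $\prec$ shows that $\{f_n\}$ is eq-symmetric, and averaging over $\eta$ gives $\fX^{\{f_n\}}\eqd\fX$.
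\end{proof}

\end{document}
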